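\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\newcommand{\opt}{\mathrm{opt}}

\title{Tight Bounds for Metrical Service Systems\\ with Lipschitz Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a metrical service system with transformations (T-MSS), each request is a map defined on a subset of a metric space. An online algorithm pays to enter the domain and is then carried by the map for free. For $\alpha$-Lipschitz maps on $n$ points, Bubeck, Buchbinder, Coester and Sellke gave upper and lower bounds on the competitive ratio that are exponentially far apart.

We determine the ratio up to constant factors for every $\alpha>1$. It is $\Theta(\min\{n,\alpha\}\max\{2,\beta\}^{n-2})$ for deterministic algorithms and $\Theta(\log(1+\min\{n,\alpha\})\beta^{n-2})$ for randomized ones. Here $\beta=\beta(\alpha)$ is the growth rate in an extremal problem about distances in finite metric spaces, and the constants are uniform as long as $\alpha$ is bounded away from $1$. We show that $\beta=\alpha+1$ exactly when $\alpha$ is at least the plastic number $1.3247\ldots$, and that $\beta\le2$ exactly when $\alpha\le(\sqrt{33}-1)/4$. For $\alpha<1$, transformations change the ratio only by a constant factor.
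\end{abstract}

\section{Introduction}

In a \emph{metrical service system} (MSS), an online algorithm moves in a metric space $(M,d)$, must visit each of a sequence of requested sets, and pays the distance it travels. On worst-case $n$-point spaces the competitive ratio is $n-1$ for deterministic algorithms \cite{MMS} and $\Theta(\log^2n)$ for randomized ones \cite{BCLL,BCR}.

Bubeck, Buchbinder, Coester and Sellke \cite{BBCS} introduced the extension T-MSS, in which a request is a map $f_t\colon A_t\to M$ with $A_t\subseteq M$. The algorithm pays to reach some $a_t\in A_t$ and is relocated to $f_t(a_t)$ at no cost. This captures, for instance, the $k$-taxi problem \cite{CK,CHP}. Their main theorem concerns $\alpha$-Lipschitz requests. It places both the deterministic and the randomized ratio between
\[
\min\{\alpha+1,\alpha^2\}^{n-2}\qquad\text{and}\qquad 2\max\{2(\alpha+1),6\}^{n-2}.
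\]
These bounds differ by a factor of at least $2^{n-1}$, and we know of no published improvement for $\alpha>1$.

\begin{question}
How does the competitive ratio of T-MSS depend on $n$ and $\alpha$, and when does randomization help?
\end{question}

\subsection{Our results and techniques}

Let $\alpha>1$. A \emph{chain} is a sequence of positive numbers in which each term is at most $\alpha$ times its predecessor. Let $\Lambda(n)$ be the largest ratio of last term to first term over all chains of distances in $n$-point metric spaces. We will see that the \emph{growth rate}
\[
\beta=\beta(\alpha):=\lim_{n\to\infty}\Lambda(n)^{1/n}
\]
exists. It governs both competitive ratios.

\begin{theorem}\label{thm:main}
Fix $\alpha_0>1$. For all $\alpha\ge\alpha_0$ and $n\ge2$, the optimal competitive ratio of T-MSS with $\alpha$-Lipschitz transformations on worst-case $n$-point metrics is
\begin{align*}
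&\Theta\big(\min\{n,\alpha\}\cdot\max\{2,\beta\}^{n-2}\big)&&\text{for deterministic algorithms,}\\
&\Theta\big(\log(1+\min\{n,\alpha\})\cdot\beta^{n-2}\big)&&\text{for randomized algorithms.}
\end{align*}
The implied constants depend only on $\alpha_0$.
\end{theorem}

\paragraph{The growth rate.}
Let $\rho=1.3247\ldots$ be the real root of $\rho^3=\rho+1$, and put
\[
\alpha_*:=\frac{\sqrt{33}-1}{4}=1.1861\ldots,\qquad
\tau=\tau(\alpha):=\frac{\alpha^2+\sqrt{\alpha^4+4\alpha}}2 .
\]

\begin{theorem}\label{thm:beta}
The growth rate has the following properties.
\begin{enumerate}
\item[(i)] $\beta=\min\{\alpha+1,\tau\}$ for all $\alpha\ge(1+\sqrt2)/2=1.2071\ldots$
\item[(ii)] $\beta=\alpha+1$ if and only if $\alpha\ge\rho$, and $\beta\le2$ if and only if $\alpha\le\alpha_*$.
\item[(iii)] $\ln\beta=\Theta\big(\sqrt{\varepsilon\ln(1/\varepsilon)}\big)$ as $\varepsilon=\ln\alpha\to0$.
\end{enumerate}
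\end{theorem}

In particular, for $\alpha\ge\rho$ the two ratios are
\[
\Theta\big(\min\{n,\alpha\}(\alpha+1)^{n-2}\big)\qquad\text{and}\qquad
\Theta\big(\log(\min\{n,\alpha\})(\alpha+1)^{n-2}\big),
\]
with absolute constants. For fixed $\alpha\ge\alpha_*$, randomization gains only a constant factor. For fixed $\alpha\in(1,\alpha_*)$, the deterministic ratio is $\Theta(2^n)$.

\paragraph{Strict contractions.}
As in \cite{BBCS}, identity maps are always allowed as requests, so the problem remains meaningful for $\alpha<1$.

\begin{theorem}\label{thm:strict}
For fixed $\alpha<1$, the deterministic and randomized ratios are $\Theta(n)$ and $\Theta(\log^2n)$.
\end{theorem}

We do not treat $\alpha=1$, and our constants deteriorate as $\alpha\to1$. We also have no general closed form for $\beta$ below $(1+\sqrt2)/2$. Thus the deterministic base $\max\{2,\beta\}$ is explicit except for $1.1861<\alpha<1.2072$, where it lies in $[2,2.05]$.

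\paragraph{Techniques.}
From \cite{BBCS} we take the grouping of distances into levels, the spanning tree argument giving $\Lambda(n)\le(\alpha+1)^{n-2}$, and the idea of stretching a pair of points along a chain. Their algorithm rounds the metric to an ultrametric and enlarges it, and both steps lose an exponential factor. We instead recurse over the scales of the original metric, using phases in the style of marking algorithms \cite{BLS}.

The main difficulty is that a phase may switch $n$ times between candidate solutions, each time across the full length of a level. We overcome this with a stability statement: if a level is nearly as long as possible, then no sequence of transformations can pull apart a large group of nearby points while keeping them distinct. A suitable order of the candidates then makes almost all switches cheap.

\subsection{Organization}
Section~\ref{sec:pre} fixes notation and collects facts about chains. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, Theorem~\ref{thm:strict} in Section~\ref{sec:strict}, and Theorem~\ref{thm:beta} in Section~\ref{sec:beta}.

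\section{Preliminaries}\label{sec:pre}

A \emph{trajectory} from $b_0$ is a sequence $b_0,a_1,b_1,a_2,\dots$ with $a_t\in A_t$ and $b_t=f_t(a_t)$. Its \emph{moves} are the steps from $b_{t-1}$ to $a_t$, and its cost is their total length. An algorithm is $c$-competitive if its expected cost is at most $c$ times the optimum plus a constant independent of the requests. Adversaries are oblivious.

In this section and the next, $\alpha\ge\alpha_0>1$ and implied constants depend only on $\alpha_0$. We write
\[
\lambda:=\frac{\alpha}{\alpha-1}=O(1),\qquad K:=\frac{\alpha+1}{\alpha-1}=O(1).
\]
We often \emph{glue} metric spaces along a common subspace, taking the shortest path metric on the union. This preserves the metric of each piece.

\subsection{Clusters, levels and chains}

Let $e_1\le\dots\le e_{n-1}$ be the edge lengths of a minimum spanning tree of $M$. Put $s_i:=e_1+\dots+e_i$ and $N(x):=|\{i:e_i\le x\}|$. An \emph{$i$-cluster} is a component of the forest formed by the first $i$ edges. It is \emph{nontrivial} if it has at least two points. Points at distance less than $e_{i+1}$ lie in a common $i$-cluster, and the diameters of the $i$-clusters sum to at most $s_i$. Gluing all $i$-clusters at one point gives a space with $i+1$ points.

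Sort the nonzero distances of $M$ and cut the list wherever consecutive terms have ratio greater than $\alpha$. The pieces are the \emph{levels}. We denote a level by the interval $[\ell,L]$ that it spans. No chain can climb out of a level, so $\Lambda(n)$ is the largest possible value of $L/\ell$.

To \emph{normalize} the level $[\ell,L]$, replace each nonzero distance $d$ by $\max\{d/\ell,1\}$. The result is a metric with the same spanning tree and clusters, and $\alpha$-Lipschitz maps remain $\alpha$-Lipschitz.

\begin{lemma}\label{lem:chains}
The limit $\beta$ exists and satisfies
\[
\min\{\alpha^2,\alpha+1\}\le\beta\le\alpha+1,\qquad K^{-2}\beta^{n-2}\le\Lambda(n)\le\beta^{n-2}.
\]
Moreover, let $[1,L]$ be a normalized level and $j=N(L)$.
\begin{enumerate}
\item[(a)] For $1\le i<j$, some $i$-cluster has diameter at least $e_{i+1}/\alpha$. Hence $s_{i+1}\le(\alpha+1)s_i$.
\item[(b)] We have $L\le\beta^{j-1}$. For $1\le i\le j$, we have $e_i\le\beta^{i-1}$, $s_i\le\lambda\beta^{i-1}$ and $L\le K\beta^{j-i}s_i$.
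\item[(c)] If $1\le i<j$ and there are $t$ nontrivial $i$-clusters, then $e_{i+1}\le\beta^i(\alpha/\beta)^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear if $e_{i+1}=1$. Otherwise the largest distance below $e_{i+1}$ is at least $e_{i+1}/\alpha$, and it occurs inside an $i$-cluster. It follows that $L\le s_j\le(\alpha+1)^{j-1}$, so $\Lambda(n)\le(\alpha+1)^{n-2}$. Truncating distances at $L$ and using compactness, we see that $\Lambda(n)$ is attained by a space with a single level.

Scale two extremal spaces so that a longest pair of the first can be glued to a shortest pair of the second. This gives $\Lambda(u+v+2)\ge\Lambda(u+2)\Lambda(v+2)$. The triangle with sides $1$, $\alpha$ and $\min\{\alpha^2,\alpha+1\}$ gives $\Lambda(3)\ge\min\{\alpha^2,\alpha+1\}$. By Fekete's lemma, $\beta$ exists, lies in the stated range, and satisfies $\Lambda(n)\le\beta^{n-2}$.

Gluing clusters at one point shows that $L\le\Lambda(j+1)$ and that $e_{i+1}\le\alpha\Lambda(i+1)\le\Lambda(i+2)$ for $1\le i<j$. Summing gives $s_i\le\lambda\Lambda(i+1)$. Next we claim that
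\begin{equation}\label{eq:cut}
L\le K\alpha\,\Lambda(j-i+1)\,s_i\qquad(1\le i<j).
\end{equation}
We may assume $L>s_i$. The distances in $(s_i,L]$ form a chain whose first term is at most $\alpha s_i$. Keep one representative of each $i$-cluster, and glue what is left of the $j$-clusters at one point. The new space has $j-i+1$ points, and it realizes each term of the chain as a nonzero distance with additive error at most $s_i$. Now add $Ks_i$ to all nonzero distances. Since $\alpha+1+K=\alpha K$, the perturbed terms form a chain again. This chain starts at or below $\alpha Ks_i$ and ends at or above $L$, which proves \eqref{eq:cut} and completes (b).

Applied to an extremal space, \eqref{eq:cut} shows that $u\mapsto K\lambda\alpha\Lambda(u+1)$ is submultiplicative. It is therefore at least $\beta^u$, and so $\Lambda(n)\ge K^{-2}\beta^{n-2}$.

For (c), let $d_1<\dots<d_m$ be the nonzero distances in a nontrivial $i$-cluster $C$. Define $\phi(d_1)=1$ and $\phi(d_{k+1})=\phi(d_k)\min\{\alpha,d_{k+1}/d_k\}$. Since $\phi(d)$ increases and $\phi(d)/d$ does not, applying $\phi$ gives a metric on $C$. This metric has one level, so $\phi(d_m)\le\beta^{|C|-2}$. Under the measure $dx/x$, the set $\bigcup_k[d_k,\alpha d_k]$ has measure $\ln(\alpha\phi(d_m))$. These sets, taken over all $C$, cover $[1,e_{i+1}]$. Since $\sum_C(|C|-1)=i$, we get $e_{i+1}\le\alpha^t\beta^{i-t}$.
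\end{proof}

\section{Tight Competitivity for Lipschitz Transformations}\label{sec:main}

We now prove Theorem~\ref{thm:main}. To treat both models at once, set
\[
(\psi,\gamma):=\begin{cases}
\big(\min\{n,\alpha\},\ \max\{2,\beta\}\big)&\text{in the deterministic case,}\\
\big(\log_2(1+\min\{n,\alpha\}),\ \beta\big)&\text{in the randomized case.}
\end{cases}
\]
The upper bound $O(\psi\gamma^{n-2})$ takes three steps. We first reduce the problem at one scale to the problem at a smaller scale. We then sharpen this reduction when it crosses a single level. Finally we choose the scales.

\subsection{From one scale to a smaller one}\label{sec:rec}

Call $x>0$ \emph{closed} if no distance lies in $(x,\alpha x]$. The \emph{$x$-cells} are the components of the graph that joins points at distance at most $(\alpha-1)x$. An \emph{$x$-trajectory} is a trajectory each of whose moves stays within an $x$-cell.

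Let $x$ be closed, and take two points at distance at most $x$. If we apply a request to both, or shift one by at most $(\alpha-1)x$, their distance is at most $\alpha x$ and hence at most $x$. So $x$-cells have diameter at most $x$. Also, two $x$-trajectories that start in a common cell stay within distance $x$, even when only one has made its next move.

Let $F(x)$ be the infimum of the numbers $F$ such that, for every starting point $p$, some online algorithm has the following two properties on all sequences that an $x$-trajectory from $p$ can serve.
\begin{itemize}
\item It serves each request at a point where some $x$-trajectory from $p$, for the requests so far, serves it.
\item Its expected cost is at most $F\cdot(\opt_x+\alpha x)$, where $\opt_x$ is the least cost of an $x$-trajectory from $p$.
\end{itemize}
For large $x$ every trajectory is an $x$-trajectory, so it suffices to bound $F$.

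Let $x\le y$ be closed. Choose a \emph{budget} $r\in(0,\alpha y]$ such that distinct $x$-cells are more than $r$ apart. The \emph{default budget} $r=(\alpha-1)x$ always qualifies. Let $\bar y$ be the largest distance not exceeding $y$, and put
\[
m:=1+N(y)-N((\alpha-1)x).
\]

\paragraph{Phases and sources.}
The algorithm for scale $y$ works in phases. At the start of a phase, let $S$ be the set of current endpoints of $y$-trajectories. It has diameter at most $y$, so it lies in one $N(y)$-cluster and meets at most $m$ of the $x$-cells. We call these cells \emph{sources}. For each source we simulate the algorithm for scale $x$, started at a point of $S$ in that source.

At each time in the phase, consider the points reachable from $S$ at cost at most $r$. For each of them, fix a cheapest trajectory from $S$, extending one that was fixed at the previous time. A source is \emph{alive} if a currently fixed trajectory starts in it. Dead sources stay dead, and fixed trajectories from different sources never meet. The phase ends with the request that kills the last source. None of these notions depends on random choices.

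Trajectories of cost at most $r$ are $x$-trajectories. So while a source is alive, its simulation has $\opt_x\le r+x$ and expected cost at most $(r+2\alpha x)F(x)$. Every $y$-trajectory pays more than $r$ in each completed phase, so there are at most $(\opt_y+\alpha y)/r$ phases.

\paragraph{Following the sources.}
Order the sources, and always follow the simulation of the first living one. When a request kills it, \emph{switch} to the position of the first surviving simulation before serving that request. Serve the last request of the phase at any point where a $y$-trajectory serves it.

Each switch costs at most $\bar y$, as do the initial move and the last request. If $W\le m\bar y$ bounds the expected cost of the switches in a phase, then
\begin{equation}\label{eq:rec}
F(y)\le m\Big(1+\frac{2\alpha x}r\Big)F(x)+\frac{W+2\bar y}{r}.
\end{equation}

In the randomized case we can also use a theorem of Blum and Burch \cite{BB}. Consider $m$ online algorithms such that every step and every switch between them costs at most $\bar y$. For $0<\eta\le1$, one can follow them with expected cost at most $1+\eta$ times that of the best, plus $O(\bar y\log(2m)/\eta)$. We apply this to the simulations, continuing dead ones arbitrarily through points used by $y$-trajectories. Comparing with a source that dies last gives
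\begin{equation}\label{eq:recrand}
F(y)\le(1+\eta)\Big(1+\frac{2\alpha x}r\Big)F(x)+O\Big(\frac{m\bar y}{\eta r}\Big).
\end{equation}

\subsection{Switching within a level}

Let $[\ell,L]$ be a level. Then $L$ is closed, and so is some $x\in[\ell/(2\alpha),\ell/\alpha)$. We call such an $x$ a \emph{floor} of the level. Its default budget is $\Omega(\ell)$. Put $j=N(L)$, and define the \emph{deficiency} $\delta\ge0$ by
\[
L/\ell=2^{-\delta}\beta^{j-1}.
\]

\begin{lemma}\label{lem:switch}
For $y=L$, a floor $x$ and the default budget, the sources can be ordered so that $W=O(\psi(\delta+1)^4L)$.
\end{lemma}

For the analysis we normalize the level. Apart from rescaling, this only increases distances. Put $a=\max\{1,N(x)\}$. Then $s_a=a$, and Lemma~\ref{lem:chains}(b) gives $\beta^{a-1}\le K2^\delta a$. Hence $a=O(\delta+1)$.

A \emph{bundle} is a set of trajectories that never meet and whose moves stay within $a$-clusters. Fixed trajectories from different sources form a bundle. The next lemma describes a barrier that a large bundle cannot cross.

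\begin{lemma}\label{lem:barrier}
Let $i\ge a$, $w\ge1$ and $i+w<j$. Suppose that
\begin{enumerate}
\item[(A)] every $(i+w)$-cluster contains an $i$-cluster, called its core, that misses at most $q$ of its points;
\item[(B)] $e_{i+w}\ge\lambda\alpha^ws_i$ and $e_{i+w+1}\ge2\lambda\alpha^ws_i$.
\end{enumerate}
Then a bundle of $2q+1$ trajectories that starts in one $i$-cluster is at all times contained in a single $(i+w)$-cluster.
\end{lemma}

\begin{proof}
Define the \emph{height} of an $i$-cluster as its distance from the core of its $(i+w)$-cluster. Put $h_0=0$ and $h_{k+1}=\alpha(h_k+s_i)$, so that $h_w<\lambda\alpha^ws_i\le e_{i+w}$. A cluster with height in $(0,h_w]$ lies in the same $(i+w-1)$-cluster as its core, so there are at most $w-1$ such clusters. Hence, for some $0\le k<w$, no height lies in $(h_k,h_{k+1}]$.

We maintain the following invariant: some $i$-cluster $Z$ contains all but at most $q$ members of the bundle, and the $i$-cluster of every member is within distance $h_k$ of $Z$. This holds initially and is unaffected by moves.

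Now apply a request $f$. Beforehand, every member is within $h_k+s_i$ of every point of $Z$. The image of the bundle therefore has diameter at most $2h_{k+1}<e_{i+w+1}$, and so it lies in one $(i+w)$-cluster. Let $Z'$ be the core of that cluster. The images are distinct, so at most $q$ of them lie outside $Z'$. Thus some member $z\in Z$ has $f(z)\in Z'$. All images are within $h_{k+1}$ of $f(z)$. Their clusters have height at most $h_{k+1}$, and hence at most $h_k$. So the invariant holds with $Z'$.
\end{proof}

When the deficiency is small, barriers are frequent.

\begin{lemma}\label{lem:frequent}
There are integers $q=O((\delta+1)^2)$ and $g=O(\alpha(\delta+1)^2)$ with the following property. If $a\le u\le j-g$, then a bundle of $2q+1$ trajectories that starts in one $u$-cluster is at all times contained in a single $(u+g)$-cluster.
\end{lemma}

\begin{proof}
We find $i$ and $w$ with $u\le i<i+w<u+g$ that satisfy (A) and (B).

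\emph{Case $\alpha<3$.} Here $\beta/\alpha\ge\min\{\alpha_0,4/3\}$. For $1\le v\le j$, Lemma~\ref{lem:chains}(b) gives
\[
K^{-1}2^{-\delta}\beta^{v-1}\le s_v\le\sum_{v'\le v}\sqrt{e_v\beta^{v'-1}}=O\Big(\sqrt{e_v\beta^{v-1}}\Big).
\]
Thus $e_v=\Omega(4^{-\delta}\beta^{v-1})$. Since $s_i\le\lambda\beta^{i-1}$, a suitable $w=O(\delta+1)$ satisfies (B) for every $i$. By Lemma~\ref{lem:chains}(c), the number of nontrivial $u$-clusters is at most some $t=O(\delta+1)$ that is independent of $u$. Set $q=tw$ and $g=q+1$.

Call a cluster \emph{old} if it contains a nontrivial $u$-cluster. Fewer than $t$ of the edges after the $u$th join two old clusters. So for some $i\in\{u,u+w,\dots,u+(t-1)w\}$, none of the edges $i+1,\dots,i+w$ does. Then each $(i+w)$-cluster $Y$ contains at most one old $i$-cluster. Take it as the core, or take any $i$-cluster in $Y$ if there is none. The set $Y$ is a union of at most $q+1$ of the $u$-clusters, and those outside the core are singletons. This gives (A).

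\emph{Case $\alpha\ge3$.} Here $\beta=\alpha+1$. Call an index $1\le v<j$ \emph{slow} if $e_{v+1}<(\alpha-\frac12)s_v$. If $B$ indices are slow, then $L\le s_j$ gives $2^{-\delta}\le(1-\frac1{2\alpha+2})^B$. Hence $B=O(\alpha\delta)$.

Suppose that $3\le v<j$ and neither $v$ nor $v-2$ is slow. By Lemma~\ref{lem:chains}(a), some $v$-cluster has diameter at least $(1-\frac1{2\alpha})s_v$. It contains each of the first $v$ edges that is longer than $s_v/(2\alpha)$. This includes edges $v-1$ and $v$, because
\[
e_v\ge e_{v-1}\ge\frac{2\alpha-1}{2\alpha+1}\,s_{v-1}\ge\frac{2\alpha-1}{(2\alpha+1)(\alpha+1)}\,s_v>\frac{s_v}{2\alpha}.
\]
So edge $v$ does not join two singletons. Consequently at most $2B+3$ of the first $j$ edges join two singletons. Fewer still join two nontrivial clusters, since only the former kind increases the number of nontrivial clusters.

Take $w=q=7$ and a large enough $g=O(B+1)$. We can then choose $i$ so that none of $i,\dots,i+7$ is slow or is the index of an edge joining two nontrivial clusters. Each $(i+7)$-cluster contains at most one nontrivial $i$-cluster, which gives (A). For (B),
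\[
e_{i+7}\ge(\alpha-\tfrac12)(\alpha+\tfrac12)^6s_i\ge\lambda\alpha^7s_i
\qquad\text{and}\qquad e_{i+8}\ge2e_{i+7}.
\]
The middle inequality is $(1-z)(1-2z)(1+z)^6\ge(1-3z)(1+6z)\ge1$ for $z=\frac1{2\alpha}\le\frac16$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Increase $g$, keeping $g=O(\alpha(\delta+1)^2)$, so that $g\ge a$ and $\beta^g\ge2^{\delta+1}g$. We use the following standard fact. If $h$ sets of sources are arranged in uniformly random order, then the algorithm enters $O(\log(1+h))$ of them in expectation. Indeed, it enters the $k$th set only if that set outlives all earlier ones, which has probability at most $1/k$.

If $j<3g$, there are at most $\min\{n,3g\}$ sources. An arbitrary order, or a random one in the randomized case, then suffices. So let $j\ge3g$.

For $2\le k\le\lfloor j/g\rfloor-1$, a \emph{$k$-group} is the set of sources in one $(j-kg)$-cluster. All sources lie in one $j$-cluster, so there are at most $\min\{n,kg+1\}$ nonempty $k$-groups. Order the sources so that every group is contiguous. In the randomized case, put the $2$-groups in uniformly random order.

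Consider a switch caused by a request that kills the current source $\sigma$. Its \emph{depth} is the largest $k$ such that at least $2q$ sources in the $k$-group of $\sigma$ survive the request. If there is no such $k$, the switch is \emph{shallow}. Each $2$-group that is entered causes at most $2q$ shallow switches. So shallow switches cost $O(qL\min\{n,g\})$ in the deterministic case and $O(qL\log(1+\min\{n,g\}))$ in the randomized case. Both bounds are $O(\psi(\delta+1)^4L)$.

In a switch of depth $k$, the new source lies in the $k$-group of $\sigma$. Take fixed trajectories, up to the previous request, from $\sigma$, from the new source, and from $2q-1$ other survivors of that group. By Lemma~\ref{lem:frequent}, they end in one $(j-(k-1)g)$-cluster. Each simulation is within distance $1$ of the trajectory from its source. The switch therefore costs at most
\[
s_{j-(k-1)g}+2=O\big(2^\delta\beta^{-(k-1)g}L\big).
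\]
There are $O(qkg)$ switches of depth $k$. Indeed, there are at most $2q$ per $(k+1)$-group, and for the largest $k$ there are only $j+1\le(k+2)g$ sources altogether. By the choice of $g$, the switches that are not shallow cost $O(qL)\sum_{k\ge2}k2^{-k}=O(qL)$ in total.
\end{proof}

\subsection{Combining the scales}

Let $R_j$ be the supremum of $F(y)$ over closed $y$ with $N(y)\le j$. Then $R_0=0$. Put $Z_j=\max_{1\le i\le j}R_i/\gamma^{i-1}$. Our goal is $Z_{n-1}=O(\psi)$.

Fix a closed $y$ with $N(y)=j\ge1$. Let $[\ell,L]$ be the level of $e_j$, so that $\bar y\le s_j\le\lambda\beta^{j-1}\ell$. Applying \eqref{eq:rec} with a floor of this level gives $R_j\le O(j)(R_{j-1}+\beta^{j-1})$. Hence $Z_j=O(1)$ for $j$ up to any constant.

Now let $j$ be large. Put $k=\lceil\sqrt j\rceil$ and $Q=5\alpha\lambda j^2$. Call $i$ a \emph{jump} if $e_{i+1}>4\alpha\lambda j^2s_i$. If $i$ is not a jump, then $s_{i+1}\le Qs_i$.

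\paragraph{Case 1: there is a jump in $[j-k,j-1]$.}
Let $i$ be the last one, and take $x=\lambda s_i$ and $r=e_{i+1}/2$. Then $x$ is closed, $N(x)=i$, and the $x$-cells are the $i$-clusters. Moreover,
\[
2\alpha x/r\le j^{-2},\qquad m=j-i+1\le2^{j-i},\qquad \bar y\le s_j\le4Q^kr.
\]
Use \eqref{eq:rec} in the deterministic case, and \eqref{eq:recrand} with $\eta=j^{-2}$ in the randomized case. Either way,
\begin{equation}\label{eq:case1}
F(y)\le(1+j^{-2})^2\gamma^{j-i}R_i+O(j^3Q^k).
\end{equation}

\paragraph{Case 2: there is no such jump.}
Let $[\ell,L]$ now be the level of $e_{j-k}$. Then $L\le y$ because $y$ is closed, and $\bar y\le Q^ks_{j-k}\le jQ^kL$. Define $\delta'$ by $L/\ell=2^{-\delta'}\beta^{j-1}$. It is at least the deficiency of the level.

Put $u=N((\alpha-1)L)\le N(L)$. By Lemma~\ref{lem:chains}(b), either $u=N(L)$ and $L\le\beta^{u-1}\ell$, or $u<N(L)$ and $(\alpha-1)L<e_{u+1}\le\beta^u\ell$. In both cases $j-u=O(\delta'+1)$.

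Apply \eqref{eq:rec} twice with default budgets, first from $y$ to $L$ and then from $L$ to a floor. Using Lemma~\ref{lem:switch} in the second step, we obtain
\begin{align*}
F(y)&\le O(\min\{j,\delta'+1\})\,F(L)+O(j^2Q^k),\\
F(L)&\le O(j)\,R_{j-k}+O\big(\psi(\delta'+1)^42^{-\delta'}\beta^{j-1}\big).
\end{align*}
Since $(\delta'+1)^52^{-\delta'}$ is bounded,
\begin{equation}\label{eq:case2}
F(y)\le O(j^2)R_{j-k}+O(\psi\beta^{j-1})+O(j^2Q^k).
\end{equation}

Because $\gamma\ge\alpha$, both $j^5Q^k/\gamma^{j-1}$ and $j^2/\gamma^k$ tend to $0$ as $j\to\infty$, uniformly in $\alpha\ge\alpha_0$. So for $j$ beyond a constant, \eqref{eq:case1} and \eqref{eq:case2} give
\[
Z_j\le\max\big\{(1+j^{-2})^2Z_{j-1}+j^{-2},\ \tfrac12Z_{j-1}+O(\psi)\big\}.
\]
As $\sum_jj^{-2}$ converges, $Z_j=O(\psi)$ for all $j$. This proves the upper bounds in Theorem~\ref{thm:main}.

\subsection{Matching lower bounds}

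\paragraph{The bound $\Omega(\psi\beta^{n-2})$.}
Let $k=\min\{n,\lceil\alpha\rceil\}\ge2$. Take a space $X$ with $n-k+2$ points and a single level $[1,L]$, where $L=\Lambda(n-k+2)$. Let $q_1,q_2\in X$ be at distance $L$. Add points $q_3,\dots,q_k$, with $q_i$ at distance $\alpha^{i-2}L$ from all earlier points. On $\{q_1,\dots,q_k\}$, the transposition of $q_i$ and $q_{i+1}$ is $\alpha$-Lipschitz. So a sequence of requests can permute these points arbitrarily. The distance from $q_k$ to the others is
\[
\Delta:=\alpha^{k-2}L\ge K^{-2}\Big(\frac{\alpha}{\alpha+1}\Big)^{k-2}\beta^{n-2}=\Omega(\beta^{n-2}).
\]

The adversary plays rounds that start and end at $q_1$. It maintains \emph{tokens}, which are trajectories of cost at most $1$ in the current round. The domain of each request is the set of token positions.

A round starts with one token of cost $0$ at $q_1$. The adversary maps it to one end of a unit pair in $X$ and creates a new token at the other end. It then maps the two along a chain of pairs to $(q_1,q_2)$. These requests fix all tokens outside $X$, and they are $\alpha$-Lipschitz. The adversary does this $k-1$ times. After each time except the last, it permutes the new token to a free point among $q_3,\dots,q_k$. Now every $q_i$ holds a token, and an identity request forces the algorithm onto one of them.

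While $m\ge2$ tokens remain, the adversary repeats the following trial. It picks a token uniformly at random and permutes it to $q_k$. Then, with probability $1/\Delta$, it deletes this token by an identity request on the others.

With probability $1/m$, the chosen token is the one on which the algorithm began the trial. In that event, the algorithm either moves during the permutation and pays at least $1$, or stays and pays $\Delta$ with probability $1/\Delta$. A deletion takes $\Delta$ trials in expectation. So the round costs the algorithm at least $\Delta\sum_{m=2}^k1/m$ in expectation. Against a deterministic algorithm the adversary always picks the algorithm's token, and the bound becomes $\Delta(k-1)$.

Finally the last token is mapped to $q_1$. The optimum pays at most $1$ per round, so repeating rounds proves the bound in both models.

\paragraph{The deterministic bound $2^{n-2}$.}
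We adapt the two-branch recursion known from layered graph traversal \cite{FFK} and the $k$-taxi problem \cite{CK}. We construct an $n$-point space with a base point $p$, and a round of $1$-Lipschitz requests that ends with a constant map to $p$. In this round any deterministic algorithm starting at $p$ pays at least $A$, some trajectory pays at most $B$, and $A/B$ is arbitrarily close to $2^{n-2}$. For $n=2$, the round maps the other point to $p$.

Given such a space, add a point $z$ at a common distance $h$ from all old points, where $h$ exceeds both $A$ and the old diameter. Play $2T$ old rounds, extending each request to fix $z$. Before each of them, swap $p$ and $z$ if the algorithm is at $z$. If the algorithm moves to $z$ during an old round, it has paid $h\ge A$, and we finish that round against an arbitrary algorithm in the old space. At the end, map $\{p,z\}$ to $p$.

The algorithm pays at least $2TA$. Consider two trajectories that occupy $p$ and $z$ between old rounds. Only the one at $p$ pays in any old round, so one of the two has total cost at most $TB+h$. Letting $T\to\infty$ doubles the ratio and completes the induction.

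This second bound is needed only if $\beta<2$. In that case $\alpha<2$ and $\psi=O(1)$, so Theorem~\ref{thm:main} follows.\qed

\section{The Special Case of Strict Contractions}\label{sec:strict}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
The lower bounds are those for MSS \cite{MMS,BCR}. For the upper bounds, MSS on at most $n$ points has a $c$-competitive algorithm, with $c=n-1$ or $c=O(\log^2n)$ respectively \cite{MMS,BCLL}.

We may assume that this algorithm has no additive constant, at the price of a constant factor. To see this, first feed it a fictitious prefix that nearly maximizes its expected cost minus $c$ times the optimum. This reduces the additive constant to $O(c)$ times the diameter. Then stay put while the optimum is $0$, and use the algorithm for the ball of radius $2^i$ around the start while the optimum lies in $(2^{i-1},2^i]$.

End an \emph{epoch} after each request that is not an identity. For a trajectory $\pi$ from the initial point, let $c_k(\pi)$ be its cost in epoch $k$, and put
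\[
V_k(\pi)=\sum_{i\le k}\alpha^{k-i+1}c_i(\pi).
\]
After epoch $k$, any two trajectories $\pi,\pi'$ are within distance $V_k(\pi)+V_k(\pi')$. Let $z_k$ be the endpoint of a trajectory that minimizes $V_k$. This point is known online. If $\pi^*$ is optimal for the whole input, its distance $d_k$ from $z_k$ after epoch $k$ is at most $2V_k(\pi^*)$. Hence $\sum_kd_k\le\frac{2\alpha}{1-\alpha}\opt$.

In epoch $k$, run the MSS algorithm from $z_{k-1}$ on the domains of the requests, and afterwards go to $z_k$. By the triangle inequality this costs $O(c)(d_{k-1}+c_k(\pi^*))+d_k$. Summing over epochs gives the ratio $O(c/(1-\alpha))$.
\end{proof}

\section{Bounds on the Growth Rate}\label{sec:beta}

We now prove Theorem~\ref{thm:beta}. The number $\tau$ is the positive root of $\tau^2=\alpha^2\tau+\alpha$. It increases with $\alpha$, equals $2$ at $\alpha_*$, and is at least $\alpha+1$ exactly when $\alpha\ge\rho$. Also $\beta$ is nondecreasing in $\alpha$, and $\beta\le\alpha+1$. So (i) and (ii) follow from three statements:
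\begin{itemize}
\item $\beta\ge\min\{\alpha+1,\tau\}$ for $\alpha\ge(1+\sqrt2)/2$;
\item $\beta\ge\tau$ for $\alpha$ near $\alpha_*$;
\item $\beta\le\tau$ for $\alpha_*\le\alpha\le\rho$.
\end{itemize}

\subsection{Self-similar constructions}

\begin{lemma}\label{lem:construct}
Let $c>1$ and $x_1,\dots,x_k\in[1/c,1]$ with $x_1=1$. Suppose that
\begin{equation}\label{eq:tri}
|x_u-x_v|\le c^{-u}x_{v-u}\qquad(1\le u<v\le k),
\end{equation}
and that $1/c,x_1,\dots,x_k$ form a chain when sorted increasingly. Then $\beta\ge c$.
\end{lemma}

\begin{proof}
Take points $p_1,\dots,p_n$ and set $d(p_i,p_{i-u})=c^ix_u$ for $u\le k$. In a triangle $p_i,p_{i-u},p_{i-v}$, the side avoiding $p_i$ is a shortest one. So \eqref{eq:tri} says that any $k+1$ consecutive points form a metric space. Glue these spaces successively along their common points. The result has a chain from $c^{k+1}$ to $c^n$.
\end{proof}

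\paragraph{The range $\alpha\ge(1+\sqrt2)/2$.}
Let $c=\min\{\alpha+1,\tau\}\ge2$ and $\mu=\alpha/c$, and take
\[
x=(1,\ \mu,\ \mu+c^{-2},\ \mu+c^{-2}-c^{-3}).
\]
We have $x_3\le1$ because $c^2\ge\alpha c+1$. Condition \eqref{eq:tri} is an equality for $(u,v)=(2,3)$ and $(3,4)$. For the other four pairs it is equivalent to $c\le\alpha+1$.

The sorted sequence is $1/c,x_2,x_4,x_3,1$. Its first ratio is $\alpha$, and its last ratio is at most $\alpha$ because $c\le\tau$. For the middle two ratios, $\alpha(\alpha-1)\ge\frac14$ gives
\[
x_3-x_4\le x_4-x_2=\frac{c-1}{c^3}\le\frac1{4c}\le(\alpha-1)x_2 .
\]
Hence $\beta\ge c$.

\paragraph{Near $\alpha_*$.}
Take $c=\tau$ and $x=(1,\ 1/\alpha,\ \alpha/\tau,\ 0.715,\ 0.696)$. Condition \eqref{eq:tri} is an identity for $(u,v)=(2,3)$. At $\alpha=\alpha_*$ the other nine conditions are strict, as these rounded values show.
\begin{center}
\begin{tabular}{l|ccccccccc}
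$(u,v)$&$(1,2)$&$(1,3)$&$(1,4)$&$(1,5)$&$(2,4)$&$(2,5)$&$(3,4)$&$(3,5)$&$(4,5)$\\\hline
left&.1569&.4069&.2850&.3040&.1281&.1471&.1219&.1029&.0190\\
right&.5000&.4215&.2965&.3575&.2108&.1483&.1250&.1054&.0625
\end{tabular}
\end{center}
In the sequence $1/c,x_3,x_5,x_4,x_2,1$, the first and last ratios equal $\alpha$. At $\alpha_*$ the others are below $1.18<\alpha_*$. By continuity, $\beta\ge\tau$ in a neighborhood of $\alpha_*$.

\subsection{The upper bound below the plastic number}

Let $\alpha_*\le\alpha\le\rho$. The idea is that a newly attached point has one distance to the previously attached point, while its other distances lie in a short interval. This suggests the recurrence $D_{i+1}\le\alpha^2D_i+\alpha D_{i-1}$ for the diameters. Two potential functions extend this idea to arbitrary spanning trees.

We have $\tau\ge2$ and $\tau/\alpha=\alpha+1/\tau$. Also $\tau\ge\frac53\alpha$, since otherwise $\tau/\alpha>\alpha+\frac3{5\alpha}>\frac53$. Put $\kappa=1/\alpha+1/\tau$ and $\theta=1+\kappa$. Then
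\[
1\le\kappa\le1.35,\qquad\tau-\alpha\ge0.8,\qquad\tau\kappa\ge\tfrac83>\theta,\qquad\tau\theta=\tfrac\tau\alpha(\alpha+1)+1 .
\]

Take a space with a single level $[1,L]$. For $2\le i\le n-1$, let $A$ be an $i$-cluster of largest diameter $D$. Let $A_1,A_2$ be the two clusters that merged to form $A$, and let $P$ be the sum of their diameters. Let $U$ be the sum of the diameters of the other $i$-clusters, and let $E=e_{i+1}$, with $e_n:=0$. Lemma~\ref{lem:chains}(a) gives
\[
E\le\alpha D\qquad\text{and}\qquad D\le(\alpha+1)(P+U).
\]
For the second inequality, the edge that formed $A$ has length at most $\alpha\max\{P,U\}$. This also holds if it is the first edge, since then $U\ge1$. Define
\[
H=\max\{E+P,\ D+P/\alpha\},\qquad\Phi=H+D/\tau+\theta U,\qquad\Psi=\theta D+\kappa U.
\]
We will use three inequalities:
\begin{align}
\tfrac32E+\kappa D&\le2(H+U),\label{eq:p1}\\
\theta E+(\kappa-1)D&\le2(H+U),\label{eq:p2}\\
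2(H+U)+D+\theta U&\le\tau\Phi.\label{eq:p3}
\end{align}
For \eqref{eq:p1}, combine $2H\ge\frac32(E+P)+\frac12(D+P/\alpha)$ with $(\kappa-\frac12)D\le D/\alpha\le(1+1/\alpha)(P+U)$. For \eqref{eq:p2}, combine $H\ge E+P$ with $(\kappa-1)(E+D)\le0.35(\alpha+1)^2(P+U)\le2(P+U)$. Inequality \eqref{eq:p3} follows from $\tau,\theta\ge2$.

We show that adding edge $i+1$ multiplies $\min\{\Phi,\Psi\}$ by at most $\tau$. This minimum is $O(1)$ at $i=2$ and at least $L/\tau$ at $i=n-1$, so $\beta\le\tau$ follows. Primes denote values after the step.

\paragraph{The edge does not touch $A$.}
Then $D'\le\max\{D,E+U\}$ and $D'+U'\le D+U+E$. Hence
\[
\Psi'\le\max\{\theta D+\kappa E,\ \theta E+\kappa D\}+\theta U.
\]
By \eqref{eq:p1}--\eqref{eq:p3}, this is at most $\tau\Phi$. It is also at most $(\alpha\theta+\kappa)D+\theta U\le\tau\Psi$.

\paragraph{The edge joins $A$ to a cluster $B$ of diameter $c$.}
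Take $A'=A\cup B$. Then $P'=D+c$, $U'=U-c$ and $D'\le D+E+c$. Since $H'\le\alpha D'+P'$,
\begin{equation}\label{eq:p4}
\Phi'\le\tfrac\tau\alpha D'+D+c+\theta(U-c).
\end{equation}
Substituting $D'\le(\alpha+1)D+c$ gives $\Phi'\le\tau\theta D+\tau\kappa c+\theta(U-c)\le\tau\Psi$.

It remains to show that $\Phi'\le\tau\Phi$. Put $\tilde D=\alpha H+(\alpha+1)c$. If $D'\le\tilde D$, this follows directly from \eqref{eq:p4}. So assume $D'>\tilde D$.

Say the edge touches $A_1$, and let $a_1,a_2$ be the diameters of $A_1,A_2$. Put $Y=\max\{D,E+a_1+c\}$, and note that $\alpha Y+a_2+c\le\tilde D$. Any distance greater than $Y$ inside an $(i+1)$-cluster is between $A_2$ and $B$. The distances between $A_2$ and $B$ include $D'$ and differ by at most $a_2+c$, so they all exceed $\alpha Y$. But the space has a single level, so some distance lies in $(Y,\alpha Y]$. It must be between different $(i+1)$-clusters, and therefore $E'\le\alpha Y\le\tilde D$.

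If $H'=D'+P'/\alpha$, then $\Phi'\le\frac32E+\theta D+\theta U\le\tau\Phi$ by \eqref{eq:p1} and \eqref{eq:p3}. Otherwise $H'=E'+P'$, and
\[
\Phi'\le\alpha H+D+\frac{D+E}\tau+\Big(\alpha+2+\frac1\tau\Big)c+\theta(U-c).
\]
By \eqref{eq:p1}, $(D+E)/\tau\le\frac2{\tau\kappa}(H+U)\le\frac34(H+U)$. Moreover $\alpha+\frac34\le\tau$, and both $\alpha+2+1/\tau=\tau\theta-\tau+1$ and $\theta$ are at most $\tau\theta-1$. So $\Phi'\le\tau\Phi$ again. This proves (i) and (ii).

\subsection{Lipschitz constants close to one}

Let $\varepsilon=\ln\alpha$ be small and put $T=\ln(1/\varepsilon)$. Implied constants here are absolute.

\paragraph{Lower bound.}
Apply Lemma~\ref{lem:construct} with $k=\lfloor\frac12\sqrt{T/\varepsilon}\rfloor$, $c=\alpha^k$ and $x_u=\alpha^{1-u}$. Condition \eqref{eq:tri} holds because
\[
|x_u-x_v|\le k\varepsilon\le\varepsilon^{1/4}\le c^{-k}\le c^{-u}x_{v-u}.
\]
Hence $\ln\beta\ge k\varepsilon=\Omega(\sqrt{\varepsilon T})$.

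\paragraph{Upper bound.}
Take an $n$-point space with a single level $[1,L]$. List its points so that each is farthest from the set of its predecessors, and call this distance its \emph{radius}. The first point has infinite radius. Any two points are at least the smaller of their radii apart. For every $r>0$, each point is within $r$ of a point of radius greater than $r$.

For $z=1,\varepsilon^{-1},\varepsilon^{-2},\dots$, let $n_z$ count the points with radius in $(\varepsilon z,4z/\varepsilon]$. Then $\sum_zn_z\le3n$. The set $J_z=[1,L]\cap[z,z/\varepsilon]$ is covered by the intervals $[d,\alpha d]$, where $d$ ranges over the distances in $[z/\alpha,z/\varepsilon]$.

Move both endpoints of such a distance to the nearest points of radius greater than $\varepsilon z$. This changes $d$ by a factor $1+O(\varepsilon)$ and leaves it at most $2z/\varepsilon$. At most $n_z^2$ pairs arise in this way. Indeed, each pair contains a point counted by $n_z$, and at most one point of radius greater than $4z/\varepsilon$ lies within $2z/\varepsilon$ of any given point. Under $dx/x$, the measure of $J_z$ is therefore at most
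\[
\min\{T,\ O(\varepsilon n_z^2)\}=O\big(n_z\sqrt{\varepsilon T}\big).
\]
Summing over $z$ gives $\ln L=O(n\sqrt{\varepsilon T})$, which proves (iii).\qed

\begin{thebibliography}{9}
\bibitem{BB} A. Blum and C. Burch. On-line learning and the metrical task system problem. \emph{Machine Learning} 39(1), 2000.
\bibitem{BLS} A. Borodin, N. Linial and M. Saks. An optimal on-line algorithm for metrical task system. \emph{J. ACM} 39(4), 1992.
\bibitem{BBCS} S. Bubeck, N. Buchbinder, C. Coester and M. Sellke. Metrical service systems with transformations. \emph{ITCS}, 2021. arXiv:2009.08266.
\bibitem{BCR} S. Bubeck, C. Coester and Y. Rabani. The randomized $k$-server conjecture is false! \emph{STOC}, 2023.
\bibitem{BCLL} S. Bubeck, M. B. Cohen, J. R. Lee and Y. T. Lee. Metrical task systems on trees via mirror descent and unfair gluing. \emph{SODA}, 2019.
\bibitem{CHP} C. Coester, Y. Huang and T.-Y. Poon. The online $k$-taxi problem is competitive on all metrics. arXiv:2611.06684, 2026.
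\bibitem{CK} C. Coester and E. Koutsoupias. The online $k$-taxi problem. \emph{STOC}, 2019.
\bibitem{FFK} A. Fiat, D. Foster, H. Karloff, Y. Rabani, Y. Ravid and S. Vishwanathan. Competitive algorithms for layered graph traversal. \emph{SIAM J. Comput.} 28(2), 1998.
\bibitem{MMS} M. Manasse, L. McGeoch and D. Sleator. Competitive algorithms for on-line problems. \emph{STOC}, 1988.
\end{thebibliography}

\end{document}
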